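\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{\bf Extinction Rates for the Fast Diffusion Equation\\ from a Single Barrier Profile}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Fila, V\'azquez and Winkler on a continuum of extinction rates for $u_\tau=\Delta(u^m/m)$ in $\R^n$. The lower and upper bounds come from a large and a small multiple of one smooth function, which solves a linear Euler equation explicitly. No matching of inner and outer barriers is needed. At the last admissible value of the tail exponent the original statement turns out to be false by a logarithmic factor, and the same construction gives the correct rate.
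\end{abstract}

\section{Introduction}

This note is concerned with bounded solutions of the Cauchy problem
\begin{equation}\label{fd}
\left\{\begin{array}{ll}
u_\tau=\Delta(u^m/m), \qquad & y\in\R^n,\ \tau>0,\\[1mm]
u(y,0)=u_0(y)\ge0, & y\in\R^n,
\end{array}\right.
\end{equation}
in the range
\begin{equation}\label{mn}
n\ge5,\qquad 0<m<\frac{n-4}{n-2}.
\end{equation}
In terms of $\mu:=2/(1-m)$ this range is $2<\mu<n-2$. The equation has the singular Barenblatt solution
\[
U_{0,T}(y,\tau)=k_*(T-\tau)^{\mu/2}|y|^{-\mu},\qquad k_*=(2(n-\mu))^{\mu/2},
\]
which vanishes at time $T$. Fila, V\'azquez and Winkler \cite{FVW} discovered that a bounded solution starting slightly below $U_{0,T}$ vanishes at the same time, at a rate determined by the second term in the tail of $u_0$. We prove their theorem in the following form.

\begin{theo}\label{thm:u}
Assume \eqref{mn}. Let $u_0$ be bounded and continuous, with $0\le u_0(y)\le A|y|^{-\mu}$ for $y\ne0$ and
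\[
A|y|^{-\mu}-c_1|y|^{-l}\le u_0(y)\le A|y|^{-\mu}-c_2|y|^{-l}\qquad\mbox{for }|y|\ge1,
\]
where $A,c_1,c_2>0$ and
\begin{equation}\label{l}
\mu+2<l\le L:=\mu+\sqrt{2(n-\mu)}.
\end{equation}
Put
\[
\gamma=\frac{\mu(l-\mu-2)(n-l)}{l-\mu},\qquad \theta=\frac{n\mu-\gamma}{2(n-\mu)}>0 .
\]
Then the extinction time of the solution of \eqref{fd} is $T=(A/k_*)^{1-m}$, and there are $K_1,K_2>0$ such that the following holds for $0<\tau<T$.

{\rm(a)} If $l<L$, then
\[
K_1(T-\tau)^\theta\le\|u(\cdot,\tau)\|_\infty\le K_2(T-\tau)^\theta .
\]

{\rm(b)} If $l=L$, the same two inequalities hold with $(T-\tau)^\theta$ replaced by
\[
(T-\tau)^\theta\Big(1+\log\frac{T}{T-\tau}\Big)^{\frac{\mu}{2(L-\mu)}} .
\]
\end{theo}

Theorem 1.1 of \cite{FVW} asserts (a) for $l=L$ as well (we refer throughout to the arXiv version). By (b), the extinction time and the lower bound claimed there are correct, but the upper bound fails at $l=L$ for every admissible $u_0$. The proof of \cite[Lemma 5.1]{FVW} requires two characteristic roots to be distinct, and they coincide when $l=L$.

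Let us compare the available methods. In \cite{FVW} a subsolution and a supersolution are built separately. Each is glued from an inner parabola and one or two outer powers. The parameters are tuned so that the corner has the right sign, and each barrier is then compared with the data in three regions. The comparison approach was continued in \cite{FVWY} for the regular Barenblatt profiles, and further rates of convergence to the singular one were found in \cite{FW}. Another possibility is to compare with exact self-similar solutions. This requires the existence and the second-order asymptotics of solutions of a nonlinear ODE. These were obtained, under restrictions on the similarity exponent, in \cite{DKS} for $m=(n-2)/(n+2)$ and in \cite{HK} for general $m<(n-2)/n$.

We keep the variables and the similarity ansatz of \cite{FVW}. They lead to a profile equation $\cL h=\cQ h$, with $\cL$ linear and $\cQ$ quadratic. Our observation is that it suffices to find $h$ for which $\cL h$ and $\cQ h$ are positive and \emph{comparable}. By homogeneity, all small multiples of $h$ are then barriers on one side and all large multiples are barriers on the other, so the data can be fitted by choosing two constants. Such an $h$ is obtained by averaging the dilates of one superharmonic power of $1+|\xi|^2$. This one function (Lemma~\ref{lem:h}) replaces both gluing constructions, and no nonlinear ODE is solved. The splitting into a linear and a quadratic part, with the sign of the latter given by superharmonicity, already occurs in \cite[Section 2]{FVWY}.

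Section 2 restates the result in rescaled variables, and Section 3 reduces it to the construction of barriers. Part (a) is proved in Section 4. Section 5 is needed only for (b), and Section 6 contains some comments.

\medskip
\noindent{\sc Notations.} Conditions \eqref{mn} and \eqref{l} are always in force. We write $\br\xi=(1+|\xi|^2)^{1/2}$, and $f\asymp g$ if $f/g$ lies between two positive constants that do not depend on the space and time variables. We set
\[
\nu=l-\mu,\qquad \alpha=\nu-2,\qquad \kappa=\frac{\alpha(n-l)}{\nu},\qquad \delta=\frac{2(n-\mu)-\nu^2}{\nu}.
\]
Then $\alpha>0$, $0<\kappa<n$ and $\gamma=\mu\kappa$. Moreover $\delta>0$ for $l<L$ and $\delta=0$ for $l=L$. Since $4\nu^2\le 8(n-\mu)<8(n-2)\le n^2$, we also have
\begin{equation}\label{room}
2\alpha+2<n-2 .
\end{equation}

\section{The rescaled flow}

Let $T=(A/k_*)^{1-m}$ and $R(\tau)=(T-\tau)^{-\mu/(2(n-\mu))}$. Following \cite{FVW}, define $t$, $x$ and $v$ by
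\begin{equation}\label{change}
T-\tau=Te^{-2(n-\mu)t},\qquad x=\frac{y}{\sqrt{2(n-\mu)}\,R(\tau)},\qquad v(x,t)=R(\tau)^nu(y,\tau).
\end{equation}
Then $R(\tau)=R(0)e^{\mu t}$, the function $U_{0,T}$ becomes $V_0(x)=|x|^{-\mu}$, and \eqref{fd} for $\tau<T$ becomes the nonlinear Fokker--Planck equation
\begin{equation}\label{FP}
v_t=\Delta(v^m/m)+\mu\nabla\cdot(xv),\qquad x\in\R^n,\ t>0.
\end{equation}

\subsection{Main result for the rescaled equation}

\begin{theo}\label{thm:v}
Let $v$ solve \eqref{FP} with bounded continuous data $v_0$ such that $0\le v_0\le V_0$ and $V_0-v_0\asymp|x|^{-l}$ for large $|x|$. Then $v$ is positive for all $t>0$, and:

{\rm(i)} For $t\ge1$,
\[
\|v(\cdot,t)\|_\infty\asymp
\begin{cases} e^{\gamma t}&\mbox{if }l<L,\\ (1+t)^{\mu/(2\nu)}e^{\gamma t}&\mbox{if }l=L.\end{cases}
\]

{\rm(ii)} For each $r_0>0$, with constants depending on $r_0$,
\[
V_0(x)-v(x,t)\asymp e^{-\lambda t}|x|^{-l}\qquad\mbox{for }|x|\ge r_0,\ t\ge1,
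\]
where $\lambda=\nu\kappa=(l-\mu-2)(n-l)$.
\end{theo}

We make three remarks on this statement.

\smallskip
\noindent{\bf 1.} The data need not be radial. On a bounded set they may vanish or touch $V_0$.

\smallskip
\noindent{\bf 2.} In \cite[Theorem 2.1]{FVW}, part (ii) is written without the factor $|x|^{-l}$. Our estimate gives the upper bound stated there, and the lower bound on every annulus. An unweighted lower bound cannot hold up to $|x|=\infty$, because $V_0-v\le|x|^{-\mu}$.

\smallskip
\noindent{\bf 3.} Theorem~\ref{thm:u} follows from (i). Indeed, its hypotheses turn into those of Theorem~\ref{thm:v}, and
\[
\|u(\cdot,\tau)\|_\infty=R(0)^{-n}e^{-n\mu t}\|v(\cdot,t)\|_\infty,\qquad e^{-(n\mu-\gamma)t}=(1-\tau/T)^\theta .
\]
This gives (a) and (b) for $t\ge1$, and shows that the extinction time is $T$. For $0\le t\le1$ the norm is at most $\|u_0\|_\infty$. It is also bounded away from zero, since $u(y,\cdot)$ is continuous and positive at any $y$ with $u_0(y)>0$.

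\section{Auxiliary results for the rescaled problem}

Besides the strong maximum principle for linear parabolic equations, we use two standard facts about \eqref{fd}; see \cite{HP,BV,V}.

\smallskip
\noindent{\bf(P)} For bounded continuous $u_0\ge0$, $u_0\not\equiv0$, the solution is continuous on $\R^n\times[0,\infty)$ and bounded by $\|u_0\|_\infty$. It is smooth and positive for $\tau>0$ up to its extinction time, and zero from then on.

\smallskip
\noindent{\bf(C)} Let $\Omega$ be $\R^n$ or the exterior of a ball. Let $u_1,u_2\ge0$ be a classical subsolution and a classical supersolution in $\Omega\times(\tau_1,\tau_2)$, bounded and continuous on the closure. If $u_1\le u_2$ on the parabolic boundary, then $u_1\le u_2$ throughout.\footnote{The argument of \cite{HP} covers both kinds of domain. By Kato's inequality, the bounded function $W=\frac1m\int_{\tau_1}^\tau(u_1^m-u_2^m)_+$ satisfies $\Delta W\ge(u_1-u_2)_+$ in $\R^n$, both functions being extended by zero outside $\Omega$. Hence the mean of $(u_1-u_2)_+$ over a ball of radius $r$ is $O(r^{-2})$, uniformly in $\tau$. By Jensen's inequality the mean of $W$ is $O(r^{-2m})$. Since $W\ge0$ is subharmonic, $W=0$.}

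\smallskip
When one of the two functions is $u$, we apply (C) separately before and after its extinction time. Comparison with $U_{0,T}$ outside small balls, on which $U_{0,T}\ge\|u_0\|_\infty$, shows that the solution in Theorem~\ref{thm:v} satisfies $v\le V_0$.

Write a positive function $v$ in the form
\[
v=w^{-\mu/2},\qquad w=|x|^2+\phi .
\]
Then $v\le V_0$ means $\phi\ge0$. Since $v^{m-1}\nabla v+\mu xv=-\frac\mu2v\nabla\phi$, we have
\begin{equation}\label{P}
v_t-\Delta(v^m/m)-\mu\nabla\cdot(xv)=-\frac{\mu v}{2w}\,\cP\phi,\qquad
\cP\phi:=\phi_t-w\Delta\phi+\frac\mu2\nabla w\cdot\nabla\phi .
\end{equation}
Separating the linear and quadratic terms gives
\[
\cP\phi=\phi_t-|x|^2\Delta\phi+\mu x\cdot\nabla\phi+\cQ\phi,\qquad \cQ\phi:=\frac\mu2|\nabla\phi|^2-\phi\Delta\phi .
\]

\begin{lem}\label{lem:comp}
Let $\Phi^\pm$ be smooth and positive on $\R^n\times[0,\infty)$, with $\Phi^\pm(x,0)\asymp\br x^{-\alpha}$. Suppose that $\cP(a\Phi^-)\le0$ for all small $a>0$ and $\cP(a\Phi^+)\ge0$ for all large $a$. Then the solution $v$ in Theorem~\ref{thm:v} is positive for all $t>0$, and for some $a^\pm>0$ the function $\phi=v^{m-1}-|x|^2$ satisfies
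\begin{equation}\label{trap}
a^-\Phi^-\le\phi\le a^+\Phi^+
\end{equation}
in $\R^n\times[1,\infty)$.
\end{lem}

\begin{proof}
If $r$ is large, the hypothesis on $v_0$ gives $\phi(x,0)\asymp|x|^{2+\mu-l}=|x|^{-\alpha}$ for $|x|\ge r$. By continuity there is $t_0\in(0,1]$ such that $0<v<V_0$ on
\[
\Sigma=\{|x|=re^{-\mu t},\ 0\le t\le t_0\},
\]
which is a fixed sphere in the variable $y$. By (P), $\phi\ge0$ is smooth in $\R^n\times(0,t_0]$. Regard $\cP\phi=0$ as a linear equation with the coefficients displayed in \eqref{P}. As $\phi>0$ on $\Sigma$, the strong maximum principle gives $\phi(\cdot,t_0)>0$. Therefore $\phi\asymp\Phi^\pm$ on
\[
\{|x|\ge r,\ t=0\}\ \cup\ \Sigma\ \cup\ \{|x|\le re^{-\mu t_0},\ t=t_0\},
\]
the last two pieces being compact. So \eqref{trap} holds on this set if $a^-$ is small and $a^+$ is large.

By \eqref{P}, $(|x|^2+a^+\Phi^+)^{-\mu/2}$ is a subsolution of \eqref{FP} and $(|x|^2+a^-\Phi^-)^{-\mu/2}$ is a supersolution. Both are positive, and bounded on bounded time intervals. Apply (C) outside the sphere for $t\le t_0$, and then in $\R^n$ for $t\ge t_0$.
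\end{proof}

We look for $\Phi^\pm$ in similarity form. Let $\rho=e^{-\kappa t}$, $\xi=x/\rho$ and $\cD=\xi\cdot\nabla_\xi$. For a smooth radial function $h$,
\[
\partial_t\big(\rho^2h(\xi)\big)=\kappa\rho^2(\cD-2)h,\qquad |\xi|^2\Delta h=\cD^2h+(n-2)\cD h .
\]
Hence, for every constant $a$,
\begin{equation}\label{sim}
\cP\big(a\rho^2h(\xi)\big)=a\rho^2\,(a\,\cQ h-\cL h),
\end{equation}
where
\begin{equation}\label{L}
\cL=\cD^2+(n-2-\mu-\kappa)\cD+2\kappa=(\cD+\alpha)(\cD+\alpha+\delta).
\end{equation}
To check the factorization, note that $\alpha+\delta=2(n-l)/\nu$. Thus $\alpha(\alpha+\delta)=2\kappa$ and $\alpha+(\alpha+\delta)+\kappa=\alpha+n-l=n-2-\mu$.

\section{Lower and upper bounds for $l<L$}

\begin{lem}\label{lem:h}
If $l<L$, there is a smooth radial function $h$ on $\R^n$ such that
\[
h\asymp\br\xi^{-\alpha},\qquad \cL h=\br\xi^{-2\alpha-2},\qquad \cQ h\asymp\br\xi^{-2\alpha-2}.
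\]
\end{lem}

\begin{proof}
Let $g=\br\xi^{-q}$ with $q=2\alpha+2$, and define
\begin{equation}\label{I}
h=I[F]:=\int_0^\infty F(z)\,e^{-\alpha z}g(e^{-z}\xi)\,dz,\qquad F(z)=\frac{1-e^{-\delta z}}{\delta}.
\end{equation}
All derivatives of $g$ are bounded, so we may differentiate under the integral. On $e^{-\alpha z}g(e^{-z}\xi)$ the operator $\cD+\alpha$ acts as $-\partial_z$. Integration by parts therefore gives, for any bounded $F$ with bounded continuous derivative,
\begin{equation}\label{parts}
(\cD+\alpha)I[F]=F(0)\,g+I[F'].
\end{equation}
For our $F$ we have $F(0)=0$ and $F'+\delta F=1$, so $\cL h=(\cD+\alpha)I[1]=g$.

By \eqref{room} we have $\alpha<q<n-2$. Hence $|\nabla g|\le q\br\xi^{-q-1}$ and
\[
-\Delta g=q\big(n+(n-2-q)|\xi|^2\big)\br\xi^{-q-4}\asymp\br\xi^{-q-2}.
\]
Since $F\ge0$, it follows that
\begin{equation}\label{J}
I[F]=J_0,\qquad|\nabla I[F]|\le qJ_1,\qquad-\Delta I[F]\asymp J_2,
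\end{equation}
where $J_j=\int_0^\infty F(z)e^{-(\alpha+j)z}\br{e^{-z}\xi}^{-q-j}\,dz$. Put $z_0=\log\br\xi$. For $z\ge0$ we have $\br{e^{-z}\xi}\asymp\max\{1,e^{z_0-z}\}$, and so
\begin{equation}\label{bump}
J_j\asymp\br\xi^{-\alpha-j}\int_0^\infty F(z)\min\big\{e^{(q-\alpha)(z-z_0)},\,e^{-(\alpha+j)(z-z_0)}\big\}\,dz .
\end{equation}
The last integral is bounded above because $F\le1/\delta$. It is bounded below because $F\ge F(1)>0$ on $[z_0+1,z_0+2]$. Thus $J_j\asymp\br\xi^{-\alpha-j}$, and \eqref{J} gives the claims about $h$ and $\cQ h=\frac\mu2|\nabla h|^2-h\Delta h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:v} for $l<L$]
Since $\cQ h\asymp\cL h>0$, the right-hand side of \eqref{sim} is negative for all small $a>0$ and positive for all large $a$. Lemma~\ref{lem:comp} with $\Phi^+=\Phi^-=\rho^2h(\xi)$ shows that $v$ is positive and
\begin{equation}\label{global}
\phi(x,t)\asymp\rho^2\br\xi^{-\alpha}\qquad\mbox{for }x\in\R^n,\ t\ge1 .
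\end{equation}
Thus $v^{-2/\mu}\asymp\rho^2(|\xi|^2+\br\xi^{-\alpha})$. The bracket has a positive minimum, so $\|v(\cdot,t)\|_\infty\asymp\rho^{-\mu}=e^{\gamma t}$, which is (i).

If $|x|\ge r_0$, then $|\xi|\ge r_0$, and $\phi/|x|^2\asymp|\xi|^{-\nu}=e^{-\lambda t}|x|^{-\nu}$. This quantity is bounded, so
\begin{equation}\label{outer}
V_0-v=|x|^{-\mu}\Big(1-\big(1+\phi/|x|^2\big)^{-\mu/2}\Big)\asymp|x|^{-\mu-2}\phi\asymp e^{-\lambda t}|x|^{-l},
\end{equation}
which is (ii).
\end{proof}

\section{Lower and upper bounds for $l=L$}

Now $\delta=0$, and the weight $F$ in \eqref{I} degenerates to the unbounded function $z$. The same double root occurs for Fisher--KPP fronts of minimal speed, where it causes Bramson's logarithmic shift \cite{B}; see \cite{AGX} for data with critical decay. We borrow from Hamel, Nolen, Roquejoffre and Ryzhik \cite{HNRR} the idea of using the Dirichlet heat equation on a half-line in a logarithmically shifted frame. Here its solution serves as the weight $F$. Throughout this section,
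\[
b=\sqrt{1+t},\qquad \rho=e^{-\kappa t}b^{-1/\nu},\qquad \xi=x/\rho,\qquad \Lambda=\min\{1+\log\br\xi,\ b\}.
\]

\begin{lem}\label{lem:crit}
If $l=L$, there are smooth functions $\psi^\pm(\xi,t)\asymp\Lambda\br\xi^{-\alpha}$ such that $\Phi^\pm=\rho^2\psi^\pm$ satisfy the hypotheses of Lemma~\ref{lem:comp}.
\end{lem}

\begin{proof}
Let $E(\eta)=\int_0^\eta e^{-s^2/4}\,ds$ and
\[
F^+(z,t)=bE(z/b),\qquad F^-(z,t)=bE(z/b)+E(z/b)^2 .
\]
Define $\psi^\pm=I[F^\pm]$ by the integral in \eqref{I} with $g=\br\xi^{-q}$. We take $q=2\alpha+2$ for $\psi^+$ and $q=2\alpha$ for $\psi^-$. In both cases $\alpha<q<n-2$, so \eqref{parts}--\eqref{bump} apply.

Since $E(\eta)\asymp\min\{\eta,1\}$ and $b\ge1$, we have $F^\pm\asymp\min\{z,b\}$. This minimum is at most $\Lambda(1+|z-z_0|)$ for all $z\ge0$, and at least $\Lambda$ on $[z_0+1,z_0+2]$. Hence \eqref{bump} gives $J_j\asymp\Lambda\br\xi^{-\alpha-j}$, and by \eqref{J},
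\begin{equation}\label{size}
\psi^\pm\asymp\Lambda\br\xi^{-\alpha},\qquad \cQ\psi^\pm\asymp\Lambda^2\br\xi^{-2\alpha-2}.
\end{equation}
At $t=0$ we have $\rho=\Lambda=1$, so $\Phi^\pm(x,0)\asymp\br x^{-\alpha}$.

Next, $-\rho'/\rho=\kappa+1/(2\nu b^2)$. So for $\psi=\psi^\pm$ the bracket in \eqref{sim} acquires the additional terms $\psi_t+(\cD-2)\psi/(2\nu b^2)$. We have $\cL=(\cD+\alpha)^2$ and $\cD-2=(\cD+\alpha)-\nu$, while $F^\pm=0$ and $F^\pm_z=1$ at $z=0$. Therefore \eqref{parts} yields
\begin{equation}\label{sim2}
\cP(a\Phi^\pm)=a\rho^2\big(a\,\cQ\psi^\pm-g+I[\cH F^\pm]\big),\qquad
\cH F:=F_t-F_{zz}+\frac{F_z-\nu F}{2\nu b^2}.
\end{equation}
Using $E''=-\frac\eta2E'$ and $b'=1/(2b)$, we find, with $E$ and $E'$ evaluated at $z/b$,
\[
b^2\,\cH F^+=\frac{E'}{2\nu}\ge0,\qquad
b^2\,\cH F^-=\frac{E'}{2\nu}+\frac{EE'}{\nu b}-2E'^2-\frac12E^2 .
\]
The function $E+E'$ starts at $1$, increases on $[0,2]$ and then decreases to $\sqrt\pi$, so $E+E'\ge1$. As $\nu>2$ and $b\ge1$, this gives
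\[
b^2\,\cH F^-\le\frac14E'(E+E')+\frac12EE'-2E'^2-\frac12E^2=\frac34EE'-\frac74E'^2-\frac12E^2\le0 .
\]
Finally, $1\le\Lambda\le1+\log\br\xi$. So \eqref{size} gives $\cQ\psi^+\ge c\br\xi^{-2\alpha-2}$ and $\cQ\psi^-\le C\br\xi^{-2\alpha}$ with constants $c,C>0$. By \eqref{sim2} and the two choices of $q$, we get $\cP(a\Phi^+)\ge0$ for $a\ge1/c$ and $\cP(a\Phi^-)\le0$ for $0<a\le1/C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:v} for $l=L$]
By Lemmas~\ref{lem:comp} and~\ref{lem:crit}, $v$ is positive and $\phi\asymp\rho^2\Lambda\br\xi^{-\alpha}$ for $t\ge1$. Since $\Lambda\ge1$, with equality at $\xi=0$, we have $\inf_x(|x|^2+\phi)\asymp\rho^2$. Hence
\[
\|v(\cdot,t)\|_\infty\asymp\rho^{-\mu}=(1+t)^{\mu/(2\nu)}e^{\gamma t}.
\]
If $|x|\ge r_0$, then $\log\br\xi\ge\max\{0,\kappa t+\log r_0\}$, so $\Lambda\asymp b$. Thus $\phi/|x|^2\asymp b\rho^\nu|x|^{-\nu}=e^{-\lambda t}|x|^{-\nu}$, and (ii) follows as in \eqref{outer}.
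\end{proof}

\section{Comments and open problems}

\noindent{\bf 1.} Estimate \eqref{global} contains more than the two rates. For $l<L$ it describes the solution up to constants at every point, including the transition region $|x|\asymp e^{-\kappa t}$:
\[
v(x,t)^{m-1}-|x|^2\asymp e^{-\lambda t}\big(e^{-2\kappa t}+|x|^2\big)^{-\alpha/2},\qquad x\in\R^n,\ t\ge1 .
\]
The method does not address convergence to a limiting profile in that region.

\medskip
\noindent{\bf 2.} Each restriction on the parameters has a visible role. The condition $l>\mu+2$ makes the integral \eqref{I} converge, and $l<L$ makes its weight bounded. This interval of exponents is nonempty exactly when $m<(n-4)/(n-2)$. The superharmonicity of $g$ then comes for free from \eqref{room}.

\medskip
\noindent{\bf 3.} For $l>L$, the analogy with Fisher--KPP fronts issuing from steep data suggests the rate $\|v(\cdot,t)\|_\infty\asymp t^{3\mu/(2(L-\mu))}e^{\gamma(L)t}$, where $\gamma(L)$ is the value of $\gamma$ at $l=L$. We have not proved this.

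\begin{thebibliography}{99}

\bibitem{AGX} M. Alfaro, T. Giletti, D. Xiao.
\textit{The Bramson correction in the Fisher-KPP equation: from delay to advance}, arXiv:2410.07715.

\bibitem{BV} M. Bonforte, J. L. V\'azquez.
\textit{Positivity, local smoothing, and Harnack inequalities for very fast diffusion equations}, Adv. Math. {\bf 223} (2010), 529--578.

\bibitem{B} M. Bramson.
\textit{Convergence of solutions of the Kolmogorov equation to travelling waves}, Mem. Amer. Math. Soc. {\bf 44} (1983), no. 285.

\bibitem{DKS} P. Daskalopoulos, J. King, N. Sesum.
\textit{Extinction profile of complete non-compact solutions to the Yamabe flow}, Comm. Anal. Geom. {\bf 27} (2019), 1757--1798.

\bibitem{FVW} M. Fila, J. L. V\'azquez, M. Winkler.
\textit{A continuum of extinction rates for the fast diffusion equation}, Commun. Pure Appl. Anal. {\bf 10} (2011), 1129--1147; arXiv:1003.2872.

\bibitem{FVWY} M. Fila, J. L. V\'azquez, M. Winkler, E. Yanagida.
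\textit{Rate of convergence to Barenblatt profiles for the fast diffusion equation}, Arch. Ration. Mech. Anal. {\bf 204} (2012), 599--625; arXiv:1106.1790.

\bibitem{FW} M. Fila, M. Winkler.
\textit{Optimal rates of convergence to the singular Barenblatt profile for the fast diffusion equation}, Proc. Roy. Soc. Edinburgh Sect. A {\bf 146} (2016), 309--324.

\bibitem{HNRR} F. Hamel, J. Nolen, J.-M. Roquejoffre, L. Ryzhik.
\textit{A short proof of the logarithmic Bramson correction in Fisher-KPP equations}, Netw. Heterog. Media {\bf 8} (2013), 275--289.

\bibitem{HP} M. A. Herrero, M. Pierre.
\textit{The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$}, Trans. Amer. Math. Soc. {\bf 291} (1985), 145--158.

\bibitem{HK} K. M. Hui, S. Kim.
\textit{Vanishing time behavior of solutions to the fast diffusion equation}, arXiv:1811.04410.

\bibitem{V} J. L. V\'azquez.
\textit{Smoothing and Decay Estimates for Nonlinear Diffusion Equations}, Oxford University Press, 2006.

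\end{thebibliography}
\end{document}
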